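# Cutting Shows That Small Balls about a Vertex Minimize Perimeter in Polytopes

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Morgan's theorem that on the surface of a convex polytope in $\mathbf{R}^{n+1}$, small geodesic balls about a suitable vertex have least perimeter for their volume. The proof makes no use of minimizers, and it gives an explicit range of radii.

# 1. Introduction

Cotton *et al.* [CFG] solved the isoperimetric problem on the surface of the cube in $\mathbf{R}^3$, where the solutions of small area are discs about a vertex. Morgan [M2, Thm. 3.8] extended this last fact to all convex polytopes in all dimensions. We reprove his result as Theorem 3.5:

> *On the surface $P^n$ of a convex polytope in $\mathbf{R}^{n+1}$ there is a vertex about which every sufficiently small geodesic ball has least perimeter among regions of its volume.*

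Morgan first treats the cone at a vertex, by smoothing its link and applying the Levy-Gromov inequality and Ros's comparison theorem for products. He then shows that minimizers of small volume have small components, by volume concentration, a blow-up limit, a uniform mean curvature bound, and a lower mass bound. Ritoré and Vernadakis [RV, Thm. 6.8] treat solid polytopes, and Antonelli, Pasqualetto, Pozzetta, and Semola [APPS] describe small isoperimetric regions asymptotically in spaces with synthetic lower Ricci bounds. They too work with limits of rescaled minimizers.

The proof below needs no existence, compactness, or regularity theory for minimizers, no smoothing of the polytope, and no curvature comparison. It assumes no isoperimetric inequality, not even the Euclidean one. Its analytic inputs are the basic properties of perimeter, the area formula, and the linear Neumann problem on a smooth domain.

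**1.1. The proof.** There are three steps.

(1) The cone at a vertex is flat off a set of codimension two. That set can be cut out of any region at negligible cost, and shortest paths avoid it (Lemma 2.1). So the Alexandrov-Bakelman-Pucci (ABP) argument applies as in Euclidean space and gives the sharp inequality in the cone (Theorem 3.3).

(2) A region of small volume which violates an inequality $|\partial E|\ge c|E|^{(n-1)/n}$ can be cut, along a level set of any given Lipschitz function, so that one of the two pieces still violates it, with the same constant $c$ (Lemma 3.4).

(3) Given a counterexample to the theorem, cut off the part lying well inside the star of a vertex. By (1) that part is not a counterexample, so by (2) the rest is. After doing this once for each vertex, nothing is left.

**1.2. Solid polytopes.** Steps (2) and (3) apply unchanged to solid polytopes (3.7).

**1.3. Acknowledgments.** The ABP proof of the isoperimetric inequality is due to Cabré [Ca]. In Theorem 3.3 we follow the Riemannian version of Brendle [Br, Sect. 2], with flatness replacing his Jacobi field estimates. The inequality itself is Morgan's [M2, Thm. 3.3.B], after Morgan and Ritoré [MR], and is a special case of a theorem of Balogh and Kristály [BK]. Lemma 2.1 is known (see Miller and Pak [MP, Prop. 1.2]). We prove both from scratch.

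Cutting a small region into pieces goes back to Bérard and Meyer [BM], where it costs an arbitrarily small loss in the constant. Differential inequalities like the one in Lemma 3.4 are the usual way to bound the diameter of a minimizer ([M1, Chapt. 13], [NO, Sect. 4]). What appears to be new here is the lossless Lemma 3.4 for arbitrary regions, and its use in step (3).

## 2. Unfolding

Until Theorem 3.5, assume $n\ge2$. Let $X$ be the boundary of a convex polyhedron $K\subset\mathbf{R}^{n+1}$ with nonempty interior, bounded or not. Let $d$ denote the intrinsic distance in $X$. By the Arzelà-Ascoli theorem, it is realized by shortest paths whenever it is finite.

Call a point *singular* if it lies in at least three facets ($n$-dimensional faces). Any three facets through a point have linearly independent normals. Otherwise their half-spaces would intersect in the product of a planar sector with $\mathbf{R}^{n-1}$, and one of the three would be redundant. Hence the singular set $\Sigma$ is a finite union of faces of dimension at most $n-2$. Near any other point, $X$ is a hyperplane or a pair of half-hyperplanes, which can be unfolded. Thus $M=X\setminus\Sigma$ is a smooth flat Riemannian manifold, in general incomplete.

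**2.1. Unfolding Lemma.** *A shortest path in $X$ between two points of $M$ lies in $M$.*

*Proof.* Otherwise let $p$ be its first singular point. Take points $a$ before $p$ and $b$ after $p$ on the path, so close to $p$ that every facet containing $a$ or $b$ contains $p$. The path from $a$ to $b$ has length at least $|a-p|+|p-b|$. We will find a shorter one.

Choose three facets through $p$ whose union contains $a$ and $b$, and let $K'\supset K$ be the intersection of their half-spaces. Then $\partial K'=T\times\mathbf{R}^{n-2}$, where $T$ is the surface of a trihedral angle in $\mathbf{R}^3$. The three face angles of $T$ sum to less than $2\pi$, so any two points of $T$ lie in a sector of $T$ of angle less than $\pi$. Hence $a$ and $b$ lie in a part of $\partial K'$ which unfolds to a convex wedge
$$(\text{planar sector of angle}<\pi)\times\mathbf{R}^{n-2}.$$
The point $p$ is on the edge of this wedge, and $a$, being nonsingular, is not. So the segment from $a$ to $b$ in the wedge misses $p$. It folds back to a path in $\partial K'$ of length less than $|a-p|+|p-b|$.

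Nearest-point projection onto $K$ fixes $a$ and $b$ and does not increase length. It maps $\partial K'$ into $X$, because $\partial K'$ misses the interior of $K$. The projected path gives the contradiction. ∎

## 3. Isoperimetric Regions

**3.1. Definitions.** A *region* is a bounded measurable set $E\subset X$. Its volume $|E|$ is its $n$-dimensional measure. Its perimeter $|\partial E|$ is the total variation of the characteristic function $\chi_E$ in $M$. Since $\Sigma$ has $(n-1)$-dimensional measure zero, it carries no perimeter, and this agrees with the definition by rectifiable currents used in [M2]. Throughout,
$$\alpha=(n-1)/n.$$

We use three standard facts.

(a) Total variation is lower semicontinuous under $L^1$ convergence, and for Lipschitz $\varphi\ge0$ one has $|D(\varphi\chi_E)|\le\varphi|D\chi_E|+\chi_E|\nabla\varphi|$ as measures.

(b) If a region of finite perimeter has compact closure in $M$, then its volume and perimeter are the limits of those of a sequence of smoothly bounded open sets with compact closure in $M$. (Mollify $\chi_E$, using a partition of unity, and take regular level sets, as in [Ma, Thm. 13.8].)

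(c) On a compact connected Riemannian manifold of volume $V$ with smooth boundary of area $A$ and outward unit normal $\nu$, the Neumann problem $\Delta u=A/V$, $\partial u/\partial\nu=1$ has a solution which is smooth up to the boundary [T, Chapt. 5, Sect. 7].

The next lemma is the usual estimate for the cost of a cut.

**3.2. Lemma.** *Let $E$ be a region of finite perimeter, and let $f$ be a 1-Lipschitz function on $X$. Put*
$$E_t=E\cap\{f<t\},\qquad E^t=E\cap\{f\ge t\},\qquad m(t)=|E_t|.$$
*Wherever the monotone function $m$ is differentiable, and hence for almost all $t$,*
$$|\partial E_t|+|\partial E^t|\le|\partial E|+2m'(t).$$

*Proof.* For $h>0$ let $\varphi$ be $(t-f)/h$, truncated to lie between $0$ and $1$. By 3.1(a), the total variations of $\varphi\chi_E$ and $(1-\varphi)\chi_E$ sum to at most
$$|\partial E|+2\int_E|\nabla\varphi|\le|\partial E|+2\,\frac{m(t)-m(t-h)}{h}.$$
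As $h\to0$, the two functions converge in $L^1$ to the characteristic functions of $E_t$ and $E^t$. Apply lower semicontinuity. ∎

**3.3. Theorem.** *Let $C$ be the $n$-dimensional tangent cone at a vertex of the surface of a convex polytope, and let $\beta$ be the volume of the unit ball in $C$ about the apex. Then every region $E\subset C$ satisfies*
$$|\partial E|\ge n\beta^{1/n}|E|^\alpha.$$

*Remark.* The ball of radius $\rho$ about the apex has volume $\beta\rho^n$ and perimeter $n\beta\rho^{n-1}$, and so gives equality.

*Proof of Theorem 3.3.* Put the apex at the origin. We may assume that $E$ has finite perimeter.

First we move $E$ off the singular set. Apply Lemma 3.2 with $f$ the Euclidean distance to $\Sigma$. Since $E$ is bounded and $\Sigma$ has codimension two, $m(\varepsilon)=O(\varepsilon^2)$, so some $t\in(0,\varepsilon)$ has $m'(t)=O(\varepsilon)$. Then $E^t$ has compact closure in $M$, volume at least $|E|-O(\varepsilon^2)$, and perimeter at most $|\partial E|+O(\varepsilon)$. So by 3.1(b) it suffices to treat smoothly bounded open sets $E$ with compact closure in $M$. Since $s\mapsto s^\alpha$ is subadditive, we may also assume that $E$ is connected.

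Let $V=|E|$ and $A=|\partial E|$, and let $u$ solve the Neumann problem 3.1(c) on $\bar E$. Fix $R$ with $|x|\le R$ on $\bar E$. For $r>R$, define
$$\Phi(x)=\exp_x\big(r\nabla u(x)\big)$$
on the open subset of $E$ where this geodesic stays in $M$. Let $\Gamma$ be the set of points of that subset where $I+rD^2u\ge0$.

Because $M$ is flat, whenever $\exp_x w$ is defined, $e=\exp_x$ is a local isometry on a convex neighborhood of the segment $[0,w]\subset T_xM$. In particular it carries segments in that neighborhood to geodesics of the same length. Taking $w=r\nabla u(x)$, we get
$$\Phi(e(z))=e\big(z+r\nabla(u\circ e)(z)\big)$$
for small $z$. So on $\Gamma$ the Jacobian of $\Phi$ is $\det(I+rD^2u)$, and by the arithmetic-geometric mean inequality

(1) $$\det(I+rD^2u)\le\Big(1+\frac{r\Delta u}{n}\Big)^n=\Big(1+\frac{rA}{nV}\Big)^n .$$

We claim that *$\Phi(\Gamma)$ contains every $y\in M$ with $|y|<r-R$.* Let $x$ minimize $ru+\frac12d(\cdot,y)^2$ on $\bar E$. By Lemma 2.1, $y=\exp_xw$ for some $w$ with
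$$|w|=d(x,y)\le|x|+|y|<r.$$
With $e=\exp_x$ as above, $d(e(z),y)\le|w-z|$ for small $z$, with equality at $z=0$. Hence, among small $z$ with $e(z)\in\bar E$, the smooth function
$$h(z)=r\,u(e(z))+\tfrac12|w-z|^2$$
is least at $z=0$. If $x$ were on the boundary of $E$, the derivative of $h$ in the inward direction $-\nu$ would be $-r+w\cdot\nu<0$, which is impossible. So $x$ is interior, and the first and second derivative tests give $w=r\nabla u(x)$ and $I+rD^2u(x)\ge0$. Thus $x\in\Gamma$ and $\Phi(x)=y$, as claimed.

By the claim, the area formula, and (1),
$$\beta(r-R)^n\le|\Phi(\Gamma)|\le V\Big(1+\frac{rA}{nV}\Big)^n.$$
Dividing by $r^n$ and letting $r\to\infty$ gives $\beta\le V(A/nV)^n$, which is the assertion. ∎

The following lemma takes the place of all the estimates on minimizers. Splitting off a small volume $s$ raises the isoperimetric bound by about $cs^\alpha$. If every cut cost more than this gain, the volume function $m$ would run from $0$ to $|E|$ in a time of order $|E|^{1/n}$, because $s^{-\alpha}$ is integrable at $0$.

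**3.4. Cutting Lemma.** *Fix $c,\delta>0$, and call a region $E$ deficient if $|\partial E|<c|E|^\alpha$. Let $E$ be a deficient region with*
$$|E|^{1/n}\le c\delta/(6n^2),$$
*and let $f$ be 1-Lipschitz. Then for some $t\in(0,\delta)$, at least one of $E\cap\{f<t\}$ and $E\cap\{f\ge t\}$ is deficient.*

*Proof.* Let $V=|E|>0$, and for $0\le s\le V$ put
$$g(s)=s^\alpha+(V-s)^\alpha-V^\alpha=g(V-s).$$
For $s\le V/2$ we have
$$(V-s)^\alpha\ge(V-s)V^{-1/n}\ge V^\alpha-2^{-1/n}s^\alpha,$$
and so $g(s)\ge(1-2^{-1/n})s^\alpha$. Therefore $G(s)=\int_0^s 1/g$ is finite and increasing, and

(1) $$G(V)\le\frac{2n\,V^{1/n}}{2^{1/n}-1}\le\frac{2n^2V^{1/n}}{\ln 2}<3n^2V^{1/n}\le\frac{c\delta}{2}.$$

Suppose that neither piece is deficient for any $t\in(0,\delta)$. By Lemma 3.2, for almost all such $t$,
$$c\,m(t)^\alpha+c\,(V-m(t))^\alpha\le|\partial E|+2m'(t)<cV^\alpha+2m'(t),$$
that is,
$$m'(t)>\tfrac c2\,g(m(t))\ge0.$$
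In particular $m$ is strictly increasing on $(0,\delta)$, so $0<m<V$ there. Hence the monotone function $G\circ m$ has derivative $m'/g(m)>c/2$ almost everywhere on $(0,\delta)$. The increase of a monotone function is at least the integral of its derivative, so $G(V)\ge c\delta/2$. This contradicts (1). ∎

We come to the main theorem. For a vertex $v$ of $P$, let $C_v$ be the tangent cone at $v$, and let $\beta_v$ be the volume of its unit ball about $v$. For $x\in P$, let $f_v(x)$ be the Euclidean distance from $x$ to the union of the facets *not* containing $v$. Then $f_v$ is 1-Lipschitz, and $\{f_v>0\}$, the open star of $v$, is an open subset of both $P$ and $C_v$. Every $x\in P$ has $f_v(x)>0$ for some $v$, namely any vertex of the smallest face containing $x$. Since $P$ is compact,
$$\delta=\min_{x\in P}\ \max_v f_v(x)>0 .$$

**3.5. Theorem** (Morgan [M2, Thm. 3.8], with an explicit radius). *Let $P^n$, $n\ge1$, be the surface of a convex polytope in $\mathbf{R}^{n+1}$, and let $p$ be a vertex at which $\beta_v$ is least. Then every geodesic ball about $p$ of radius at most $\delta/(6n)$ has least perimeter among all regions in $P$ of the same volume.*

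*Proof.* At $p$, every $f_v$ with $v\ne p$ vanishes, so $f_p(p)\ge\delta$. Thus within distance $\delta$ of $p$, the surface $P$ coincides with $C_p$.

If $n=1$, the balls in question are arcs with two endpoints. Any subset of a polygon having neither zero nor full length has perimeter at least two, so we are done.

Let $n\ge2$, and put $c=n\beta_p^{1/n}$. The ball about $p$ of radius $\rho\le\delta/(6n)$ has volume $V=\beta_p\rho^n$ and perimeter $cV^\alpha$, and
$$V^{1/n}\le c\delta/(6n^2).$$
Suppose that some region $E_0$ of volume $V$ has less perimeter. Then $E_0$ is deficient in the sense of Lemma 3.4.

List the vertices as $v_1,\dots,v_N$. Given a deficient region $E_{i-1}\subset E_0$, apply Lemma 3.4 with $f=f_{v_i}$ to obtain $t_i\in(0,\delta)$. The piece $E_{i-1}\cap\{f_{v_i}\ge t_i\}$ has compact closure in the open star of $v_i$, so it is also a region in $C_{v_i}$, with the same volume and perimeter. Since $\beta_{v_i}\ge\beta_p$, Theorem 3.3 shows that this piece is not deficient. Hence the other piece,
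$$E_i=E_{i-1}\cap\{f_{v_i}<t_i\},$$
is deficient.

After $N$ steps we reach a deficient region $E_N$ on which every $f_v$ is less than $\delta$. By the definition of $\delta$, $E_N$ is empty. But the empty set is not deficient, a contradiction. ∎

**3.6. Remarks.** For the surface of the unit cube in $\mathbf{R}^{n+1}$, $\delta=1/2$, so balls about a vertex of radius up to $1/(12n)$ are perimeter minimizing. We have not tried to optimize the constant. Like [M2] for $n\ge3$, the proof does not address uniqueness. The essential use of convexity is in Lemma 2.1; for nonconvex counterexamples see [M2, 3.10].

**3.7. Solid polytopes.** Let $P$ be a solid convex polytope in $\mathbf{R}^n$, $n\ge2$, with perimeter measured in its interior. Lemmas 3.2 and 3.4 hold with the same proofs. Lions and Pacella [LP] proved that in a solid convex cone whose unit ball about the apex has volume $\beta$, the relative perimeter of a region $E$ is at least $n\beta^{1/n}|E|^\alpha$. With this in place of Theorem 3.3, the proof of Theorem 3.5 shows that balls of radius at most $\delta/(6n)$ about a vertex of least solid angle are perimeter minimizing. This recovers, apart from uniqueness, the result of [M2, 3.11] and [RV, Thm. 6.8].
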